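\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\iG}{\int_{\Gamma}}
\newcommand{\iTO}{\int_0^T\!\!\int_{\Omega}}
\newcommand{\iTG}{\int_0^T\!\!\int_{\Gamma}}

\title{Exponential equilibration of a nonlinear volume-surface reaction-diffusion system with measurable space- and time-dependent reaction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a reversible mass action reaction between a species diffusing in a volume and a species confined to its surface. Fellner, Latos and Tang proved exponential convergence to equilibrium for constant reaction rates and left open the case of rates which vary in space and time.

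Our main result is that, for arbitrary measurable rates lying between two positive constants, any two solutions of equal mass approach each other exponentially in $L^1$ for as long as they exist. This holds in all dimensions, for all stoichiometric coefficients, and with or without surface diffusion. The exponent depends on the solutions only through their mass, and on the rates only through their bounds. With surface diffusion, a lower bound on averages of the rates suffices.

We also prove global existence when the ratio of the rates is locally Lipschitz, or when the rates are time-independent and the boundary is smooth. In particular, we obtain exponentially attracting non-constant equilibria and periodic states. An example shows that merely measurable time-dependent rates can cause blow-up.
\end{abstract}

\section{Introduction}
This paper deals with the large time behaviour of a volume concentration $u(t,x)\ge0$ in a bounded domain $\Omega\subset\R^N$ and a surface concentration $v(t,x)\ge0$ on the boundary $\Gamma=\partial\Omega\in C^{2+\epsilon}$, which solve
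\begin{equation}\label{sys}
\begin{cases}
u_t-\delta_u\Delta u=0, & x\in\Omega,\ t>0,\\
\delta_u\partial_\nu u=-\alpha\bigl(k_u(t,x)u^\alpha-k_v(t,x)v^\beta\bigr), & x\in\Gamma,\ t>0,\\
v_t-\delta_v\Delta_\Gamma v=\beta\bigl(k_u(t,x)u^\alpha-k_v(t,x)v^\beta\bigr), & x\in\Gamma,\ t>0,
\end{cases}
\end{equation}
with bounded non-negative initial data. Here $\nu$ is the outer normal, $\Delta_\Gamma$ is the Laplace-Beltrami operator, $\alpha,\beta\in[1,\infty)$, $\delta_u>0$ and $\delta_v\ge0$. If $N=1$ we take $\delta_v=0$. The total mass
\begin{equation}\label{mass}
M=\beta\iO u(t,x)\,dx+\alpha\iG v(t,x)\,dS
\end{equation}
is constant in time, and we assume $M>0$.

The rates are measurable functions on $\R\times\Gamma$. We assume either that
\begin{equation}\label{H1}\tag{H1}
0<k_{\min}\le k_u,k_v\le k_{\max},
\end{equation}
or that, for some $\tau,k_{\min}>0$, all $t\in\R$ and all connected components $\Gamma_j$ of $\Gamma$,
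\begin{equation}\label{H2}\tag{H2}
\delta_v>0,\qquad 0\le k_u,k_v\le k_{\max},\qquad
\int_t^{t+\tau}\!\!\int_{\Gamma_j}k_i\,dS\,ds\ge k_{\min}\tau|\Gamma_j|\quad(i=u,v).
\end{equation}
Under \eqref{H2} the forward and backward reactions may take place on disjoint, moving sets and at different times.

System \eqref{sys} was introduced by Fellner, Latos and Tang \cite{FLT} as a core model for the exchange of the protein Lgl between cytoplasm and cortex in asymmetric stem cell division. Variable rates describe an exchange which is localised on the cortex or regulated in time. Two questions about such rates are raised in \cite{FLT}.

\medskip
The first concerns global existence. It is proved in \cite{FLT} under \eqref{H1} and the condition
\begin{equation}\label{FLTcond}
\partial_t\pi-\delta_v\Delta_\Gamma\pi\ge0,\qquad \pi:=(k_u/k_v)^{1/\beta},
\end{equation}
and it is asked whether \eqref{FLTcond} can be removed. The condition is restrictive: if $\delta_v>0$ and $\Gamma$ is connected, then integration over a period shows that a time-periodic or time-independent $\pi$ satisfying \eqref{FLTcond} solves the heat equation, hence is constant. We show that \eqref{FLTcond} can be replaced by local Lipschitz continuity of $\pi$, and that time-independent rates need no regularity (Theorem \ref{thm:ex}). It cannot be dropped altogether, since there are rates satisfying \eqref{H1} for which a solution blows up (Proposition \ref{prop:blow}).

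\medskip
The second question is our main subject. The exponential equilibration theorem of \cite{FLT} requires constant rates, and space-dependent or time-periodic rates are left for future work. We prove in Theorem \ref{thm:main} that, \emph{under \eqref{H1} or \eqref{H2} alone}, any two solutions $U_i=(u_i,v_i)$ of mass $M$ satisfy
\begin{equation}\label{intro}
\|U_1(t)-U_2(t)\|_{L^1}\le Ce^{-\lambda(t-t_*)}\|U_1(0)-U_2(0)\|_{L^1}
\end{equation}
on their common interval of existence. The constants $C,\lambda>0$ depend on the data only through $M$, and on the rates only through $k_{\min},k_{\max},\tau$. Whenever solutions are uniformly bounded, it follows that each mass class contains exactly one bounded solution defined for all $t\in\R$, and that this solution attracts the whole class exponentially. It is stationary or periodic if the rates are.

\medskip
The earlier quantitative results that we know for such nonlinear systems use an entropy relative to a constant equilibrium. Besides \cite{FLT}, we mention the bulk-interface systems of Disser \cite{Di} and the field-road model with $\alpha=\beta$ of Alfaro, Chainais-Hillairet and Nabet \cite{ACN}. For reactions in a volume, non-diffusing species are treated in \cite{EMT}. Desvillettes, Phung and Tang \cite{DPT} allow variable and degenerate rates, provided that the rates within a linkage class have constant ratios. When $\pi$ varies, \eqref{sys} has in general no constant equilibrium and no detailed balance, and the entropy of \cite{FLT} need not decrease.

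A second line of work uses order preservation and mass conservation to prove convergence to stationary or periodic states; see Chipot, Hilhorst, Kinderlehrer and Olech \cite{CHKO} and Ogiwara, Hilhorst and Matano \cite{OHM}. These qualitative arguments do not give an estimate like \eqref{intro}. We start, as \cite{CHKO} does, from the contraction property in $L^1$, and we quantify it by Doeblin's classical minorisation argument (see \cite{BCG} for time-inhomogeneous versions).

The difference of two solutions solves a linear system with an adsorption coefficient of size $u^{\alpha-1}$ and a desorption coefficient of size $v^{\beta-1}$. Doeblin's argument requires that a fixed fraction of any mass distribution reaches the interior of $\Omega$ in a fixed time. The difficulty is that desorbed mass may be adsorbed again at once. By Proposition \ref{prop:blow}, no a priori upper bound on $u^{\alpha-1}$ is available to prevent this. Our main tool is a weighted inequality for the probability of escaping readsorption (Lemma \ref{lem:phi}). It exploits the fact that the adsorption coefficient is itself generated by a solution of the heat equation.

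As in \cite{FLT}, the cases $\delta_v>0$ and $\delta_v=0$ need different arguments. For $\delta_v>0$ we obtain \eqref{intro} with $t_*=0$. For $\delta_v=0$ we show in addition that the Newtonian potential of the mass distribution enters a fixed bounded set after a waiting time $t_*$ (Lemma \ref{lem:pot}). The size of the data then affects only this delay, whereas in \cite{FLT} it enters the exponent.

\medskip
Section 2 contains the comparison principle and the statements on global existence and blow-up, which are proved in the Appendix. Section 3 proves exponential equilibration.

\section{Existence of a global solution}
Replacing $(u,v)$ by $(\beta u,\alpha v)$ and $t$ by $\delta_ut$ multiplies the rates and $\tau$ by positive constants. We keep their names and work from now on with
\begin{equation}\label{S}
u_t=\Delta u,\qquad \partial_\nu u=-R,\qquad v_t-\delta\Delta_\Gamma v=R,\qquad R:=k_uu^\alpha-k_vv^\beta,
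\end{equation}
where $\delta=\delta_v/\delta_u$. For $U=(u,v)$ let $\|U\|_1=\|u\|_{L^1(\Omega)}+\|v\|_{L^1(\Gamma)}$, and let $\|U\|_\infty$ be the larger of the two supremum norms. The mass is now $M=\|U\|_1$. We usually omit $dx$, $dS$ and $dt$.

\begin{definition}
A \emph{solution} of \eqref{S} on a compact interval $I$ is a pair of bounded non-negative functions with
\[
u\in C(I;L^2(\Omega))\cap L^2(I;H^1(\Omega)),\qquad v\in C(I;L^2(\Gamma)),\qquad \delta v\in L^2(I;H^1(\Gamma)),
\]
such that, for all $\zeta\in H^1(\Omega)$ and $\psi\in H^1(\Gamma)$, in the sense of distributions in $t$,
\[
\frac{d}{dt}\iO u\zeta+\iO\nabla u\cdot\nabla\zeta=-\iG R\zeta,\qquad
\frac{d}{dt}\iG v\psi+\delta\iG\nabla_\Gamma v\cdot\nabla_\Gamma\psi=\iG R\psi .
\]
On a general interval we require this on each compact subinterval.
\end{definition}

These are the weak solutions of \cite{FLT}, except that no derivative of $v$ is required if $\delta=0$. The time derivatives lie in $L^2(I;(H^1)')$, so the usual chain and product rules apply.

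The Neumann heat kernel $G_t(x,y)$ of $\Omega$ satisfies the Gaussian bound \cite[Section 3.2]{Da}
\begin{equation}\label{gauss}
0\le G_t(x,y)\le Ce^t\,t^{-N/2}e^{-c|x-y|^2/t},\qquad t>0.
\end{equation}
Hence, uniformly in $x\in\overline\Omega$,
\begin{equation}\label{gauss2}
\|G_t(x,\cdot)\|_{L^1(\Gamma)}\le Ce^tt^{-1/2},\qquad \|G_t(x,\cdot)\|_{L^{1+1/N}(\Gamma)}\le Ce^tt^{-N/(N+1)}.
\end{equation}
By the first of these bounds, the standard contraction argument for Duhamel's formula in $L^\infty$ gives a local solution for all bounded non-negative data. It can be continued as long as $\|U(t)\|_\infty$ stays bounded.

\begin{lemma}[Comparison Principle]\label{lem:lin}
Let $a,b\ge0$ be bounded measurable functions of $(t,x)$. For data in $L^2(\Omega)\times L^2(\Gamma)$ the system
\begin{equation}\label{L}
w_t=\Delta w,\qquad \partial_\nu w=-(aw-bz),\qquad z_t-\delta\Delta_\Gamma z=aw-bz
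\end{equation}
has a unique weak solution $Z=(w,z)$. It conserves $\iO w+\iG z$ and preserves non-negativity, and $\|Z(t)\|_1$ is non-increasing. If $aw-bz$ is replaced by $aw-bz+e$ with $e$ bounded, then
\begin{equation}\label{stab}
\|Z(t)\|_1\le\|Z(0)\|_1+2\int_0^t\!\!\iG|e|.
\end{equation}
\end{lemma}
\begin{proof}
Existence and uniqueness follow from Lions' theorem and the trace inequality. Conservation follows by testing with $1$. Testing with Lipschitz approximations of $\mathbf 1_{\{w>0\}}$ and $\mathbf 1_{\{z>0\}}$ gives
\[
\frac d{dt}\Bigl(\iO w_++\iG z_+\Bigr)\le\iG(aw-bz+e)\bigl(\mathbf 1_{\{z>0\}}-\mathbf 1_{\{w>0\}}\bigr)\le\iG|e|.
\]
Apply this to $Z$ and to $-Z$.
\end{proof}

The difference $U_1-U_2$ of two solutions of \eqref{S} solves \eqref{L} with
\begin{equation}\label{ab}
a=k_u\frac{u_1^\alpha-u_2^\alpha}{u_1-u_2},\qquad b=k_v\frac{v_1^\beta-v_2^\beta}{v_1-v_2},
\end{equation}
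where the quotients are read as derivatives if the denominators vanish. Thus solutions of \eqref{S} are unique and depend monotonically on their data. Since $\alpha,\beta\ge1$, we have $b\ge k_vv_1^{\beta-1}$ and
\begin{equation}\label{aa}
k_u\max\{u_1,u_2\}^{\alpha-1}\le a\le\alpha k_u\max\{u_1,u_2\}^{\alpha-1}.
\end{equation}

\begin{definition}
System \eqref{S} is \emph{uniformly bounded} if for each $A>0$ there is $A'$ with the following property. Every solution starting at any time $s\in\R$ with $\|U(s)\|_\infty\le A$ exists on $[s,\infty)$ and satisfies $\|U(t)\|_\infty\le A'$ there.
\end{definition}

\begin{theorem}\label{thm:ex}
Assume \eqref{H1} or \eqref{H2}.
\begin{itemize}
\item[(i)] If $k_u=\pi^\beta k_v$ with $\pi$ positive and locally Lipschitz on $\R\times\Gamma$, then all solutions are global.
\item[(ii)] If moreover $\pi$ is Lipschitz and $\pi$, $1/\pi$ are bounded, then \eqref{S} is uniformly bounded.
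\item[(iii)] If the rates are independent of $t$ and satisfy \eqref{H1}, and if either $\delta=0$ or $\Gamma\in C^\infty$, then \eqref{S} is uniformly bounded.
\end{itemize}
\end{theorem}

Only the ratio of the rates is assumed regular in (i) and (ii). Some assumption beyond \eqref{H1} is necessary.

\begin{proposition}\label{prop:blow}
For each $N\ge2$ there are a smooth bounded domain $\Omega$ and numbers $\delta_0>0$, $m_0>1$ with the following property. If $0\le\delta\le\delta_0$, $\alpha\ge2$ and $\beta\ge m_0\alpha$, then for some rates satisfying \eqref{H1} a solution of \eqref{S} becomes unbounded in finite time.
\end{proposition}

Both statements are proved in the Appendix. The proof of Theorem \ref{thm:main} below does not use them. We do not know whether continuity of $\pi$ suffices for global existence.

\section{Convergence to equilibrium}
Throughout this section we assume \eqref{H1} or \eqref{H2}. Under \eqref{H1} we put $\tau=1$, so that \eqref{H2} holds whenever $\delta>0$. We use the following conventions.
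\begin{description}
\item[Constants.] A constant is \emph{admissible} if it depends only on $\Omega,\alpha,\beta,\delta,k_{\min},k_{\max},\tau$ and $M$. The letters $c,C$ denote positive admissible constants. We fix $T=2\tau$.
\item[Geometry.] We write $d(x)=\operatorname{dist}(x,\Gamma)$ and fix a ball $\Omega_0\Subset\Omega$.
\item[Mass balance.] For $Z=(w,z)$ let $\langle Z,\Psi\rangle=\iO w\Psi+\iG z\Psi$. If $Z$ solves \eqref{L}, the reaction terms cancel in
\begin{equation}\label{bal}
\frac d{dt}\langle Z,\Psi\rangle=\langle Z,\Psi_t\rangle-\iO\nabla w\cdot\nabla\Psi-\delta\iG\nabla_\Gamma z\cdot\nabla_\Gamma\Psi .
\end{equation}
This applies also to a solution of \eqref{S}, which solves \eqref{L} with $a=k_uu^{\alpha-1}$ and $b=k_vv^{\beta-1}$.
\end{description}

\begin{theorem}[Exponential Equilibration]\label{thm:main}
There are admissible constants $\lambda,C_0,C_*>0$, with the following properties.
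\begin{itemize}
\item[(a)] Any two solutions $U_1,U_2$ of mass $M$ satisfy, as long as they exist,
\begin{equation}\label{main}
\|U_1(t)-U_2(t)\|_1\le C_0e^{-\lambda(t-t_*)}\|U_1(0)-U_2(0)\|_1,\qquad t\ge0.
\end{equation}
Here $t_*=0$ if $\delta>0$, and $t_*=C_*\max_i\|U_i(0)\|_\infty$ if $\delta=0$.
\item[(b)] Suppose that \eqref{S} is uniformly bounded, as in Theorem \ref{thm:ex}(ii) or (iii). Then there is exactly one bounded solution $U_\infty$ of mass $M$ defined for all $t\in\R$, and every solution of mass $M$ converges to it according to \eqref{main}. If the rates are independent of $t$, so is $U_\infty$. If they have a period in $t$, then $U_\infty$ has the same period.
\end{itemize}
\end{theorem}

The theorem follows from the next estimate, whose proof occupies the rest of the section.

\begin{theorem}[Minorisation Estimate]\label{thm:key}
There are admissible $c_0,C_*>0$ with the following property. Let $U_1,U_2$ be solutions of mass $M$ on $[0,s+T+2]$, where $s\ge t_*+2T+3$, and let $a,b$ be given by \eqref{ab}. Then every non-negative solution $Z=(w,z)$ of \eqref{L} on $[s,s+T+2]$ satisfies
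\[
w(s+T+2)\ge c_0\|Z(s)\|_1\quad\text{in }\Omega_0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We may assume $c_0|\Omega_0|\le1/2$. For $s\ge t_*+2T+3$, let $Z^\pm$ solve \eqref{L}, \eqref{ab}, starting from the positive and negative parts of $U_1(s)-U_2(s)$. Both have mass $m=\frac12\|U_1(s)-U_2(s)\|_1$, and $U_1-U_2=Z^+-Z^-$. At time $s+T+2$ both $w^+$ and $w^-$ are at least $c_0m$ in $\Omega_0$. Therefore
\[
\|(U_1-U_2)(s+T+2)\|_1\le(1-c_0|\Omega_0|)\,\|(U_1-U_2)(s)\|_1 .
\]
As the distance never increases, iteration gives \eqref{main} with
\[
\lambda=-\frac{\log(1-c_0|\Omega_0|)}{T+2},\qquad C_0=e^{\lambda(3T+5)}.
\]

(b) Let $U^s$ be the solution with $U^s(s)=(M/|\Omega|,0)$. These solutions have a common $L^\infty$-bound. The hypotheses are invariant under time shifts, so (a) gives $\|U^{s'}(t)-U^s(t)\|_1\le C'e^{-\lambda(t-s)}$ for $s'\le s\le t$, with $C'$ independent of $s',s,t$. Hence $U^s$ converges in $C_{\rm loc}(\R;L^2(\Omega)\times L^2(\Gamma))$ as $s\to-\infty$. By the energy estimate for \eqref{L}, $u^s$ and $\delta v^s$ also converge in $L^2_{\rm loc}(\R;H^1)$. The limit $U_\infty$ is thus a bounded solution on $\R$ of mass $M$.

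Two such solutions coincide, by (a) with initial time tending to $-\infty$. In particular, a time shift which preserves the rates preserves $U_\infty$.
\end{proof}

\begin{remark}
For constant rates, $U_\infty$ is the constant equilibrium. Then \eqref{main} and the Csisz\'ar-Kullback-Pinsker inequality of \cite{FLT} give back the convergence theorem of that paper, with different constants. Our constants are computed from standard constants of linear equations on $\Omega$ and $\Gamma$, without any compactness argument. We do not claim that they are optimal.
\end{remark}

\begin{remark}
The averaged lower bound in \eqref{H2} is necessary in the following sense. Let $\delta>0$ and $0\le k_u,k_v\le k_{\max}$, with $\pi$ as in Theorem \ref{thm:ex}(ii). The proof of that statement for $\delta>0$ uses no lower bound on the rates, so \eqref{S} is uniformly bounded. Suppose that \eqref{main} holds from every initial time $s$, with constants independent of $s$. Spread the mass of $U_1(s)$ uniformly over $\Gamma_j$ and that of $U_2(s)$ uniformly over $\Omega$. Then $\int_{\Gamma_j}(v_1-v_2)$ drops from $M$ to at most $M/2$ within a fixed time $\tau$. Its derivative is bounded by a constant times $\int_{\Gamma_j}k_v$, and \eqref{H2} follows.
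\end{remark}

We prepare the proof of Theorem \ref{thm:key} with two lemmas. The first says that, on average in time, the volume mass cannot concentrate at the boundary.

\begin{lemma}\label{lem:layer}
Let $(w,z)\ge0$ solve \eqref{L} on $[0,T+1]$ with mass $m$. There are $C,r_0>0$, independent of $a$ and $b$, such that
\begin{equation}\label{layer}
\iTG w\le C\int_0^{T+1}\!\!\iO w,\qquad \int_0^{T+1}\!\!\int_{\{d<r\}}w\le Crm\quad(0<r\le r_0).
\end{equation}
If the solution exists on $[0,T+2]$ and $\int_0^{T+1}\!\iO w\ge\eta m$ for some $\eta>0$, then $w(T+2)\ge c_\eta m$ in $\Omega_0$, where $c_\eta>0$ depends only on $\eta$, $\Omega$, $\Omega_0$ and $T$.
\end{lemma}
\begin{proof}
For $\zeta\in W^{2,\infty}(\Omega)$ vanishing on $\Gamma$,
\begin{equation}\label{dir}
\frac d{dt}\iO w\zeta=\iO w\Delta\zeta-\iG w\,\partial_\nu\zeta .
\end{equation}
First let $-\Delta\zeta=1$. Then $\zeta\ge0$, and $-\partial_\nu\zeta\ge c$ by Hopf's lemma. Hence
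\[
c\int_0^t\!\!\iG w\le C\iO w(t)+\int_0^t\!\!\iO w .
\]
Averaging over $t\in(T,T+1)$ gives the first inequality. Taking $t=T+1$ gives $\int_0^{T+1}\!\iG w\le Cm$.

Next let $\zeta=\frac12\bigl(r^2-(r-d)_+^2\bigr)$. For small $r$ we have $0\le\zeta\le r^2$, $\Delta\zeta\le-\frac12\mathbf 1_{\{d<r\}}$ and $-\partial_\nu\zeta=r$. Integrating \eqref{dir} gives the second inequality.

Finally choose $r\le r_0$ with $Cr\le\eta/2$, so that $\int_0^{T+1}\!\int_{\{d\ge r\}}w\ge\eta m/2$. For each $t\le T+1$, the function $w$ dominates the solution of the Dirichlet heat equation starting from $w(t)$. The Dirichlet heat kernel has a positive lower bound on $[1,T+2]\times\Omega_0\times\{d\ge r\}$. Integration over $t$ gives the last claim.
\end{proof}

Now let $U_1,U_2$ be solutions of mass $M$, possibly equal, and let $a$ be any measurable function satisfying \eqref{aa}. We consider a time window $[s,s+T+1]$ and shift it to $[0,T+1]$. For $L\ge2$ let $\phi$ solve the backward problem
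\begin{equation}\label{phi}
-\phi_t-\Delta\phi=L(1-\phi)\ \text{ in }\Omega,\qquad \partial_\nu\phi+a\phi=0\ \text{ on }\Gamma,\qquad\phi(T)=0 .
\end{equation}
By the weak maximum principle, $0\le\phi\le1$. One may think of $\phi(t,x)$ as the probability that a particle starting at $(t,x)$ is not adsorbed before an exponential clock of rate $L$ rings, and that the clock rings before time $T$. We put
\[
J(x)=\int_0^Ta\phi\,dt,\qquad Y(x)=\int_0^T(1-\phi)\,dt,\qquad \xi=\sqrt{1+u_1+u_2},\qquad p=1+\frac1{2\alpha}.
\]
Integrating \eqref{phi} in time gives $LY-\Delta Y=\phi(0)\le1$ and $\partial_\nu Y=J$ in the weak sense. Thus
\begin{equation}\label{Y}
Y(x)\le\frac1L+\int_0^\infty e^{-Lt}\iG G_t(x,y)J(y)\,dS(y)\,dt .
\end{equation}

\begin{lemma}\label{lem:phi}
For every Lipschitz function $\omega$ on $\overline\Omega$, and with $C$ independent of $L$,
\begin{equation}\label{weight}
\iG J^p\omega^2\le C\iTO\xi\,\bigl(|\nabla\omega|^2+L\omega^2\bigr).
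\end{equation}
Moreover, for every bounded $b\ge0$, every non-negative solution of \eqref{L} satisfies
\begin{equation}\label{flux}
\iTG bz\phi\le L\iTO w .
\end{equation}
\end{lemma}
\begin{proof}
The lower bound in \eqref{aa} gives $\partial_\nu(u_1+u_2)\ge-a(u_1+u_2)$. Hence, in the weak sense,
\[
\xi_t=\Delta\xi+\frac{|\nabla\xi|^2}{\xi},\qquad\partial_\nu\xi\ge-\frac12a\xi .
\]
The function $H=\phi+\phi^2\in[0,2]$ satisfies
\[
H_t=-\Delta H+2|\nabla\phi|^2-L(1+2\phi)(1-\phi),\qquad \partial_\nu H=-a\phi(1+2\phi).
\]
One equation is forward and the other backward, so the terms $\nabla\xi\cdot\nabla H$ cancel in the derivative of the product:
\begin{align*}
\frac d{dt}\iO\omega^2\xi H={}&\iG\omega^2(H\partial_\nu\xi-\xi\partial_\nu H)+\iO\omega^2\Bigl(H\frac{|\nabla\xi|^2}{\xi}+2\xi|\nabla\phi|^2\Bigr)\\
&+2\iO\omega\nabla\omega\cdot(\xi\nabla H-H\nabla\xi)-L\iO\omega^2\xi(1+2\phi)(1-\phi).
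\end{align*}
The boundary integrand is at least $\frac12\omega^2a\phi\xi$. Since $|\nabla H|\le3|\nabla\phi|$, Young's inequality shows that the second and third integrals add up to at least $-\frac{13}2\iO\xi|\nabla\omega|^2$. We integrate in time and use $H(T)=0$, $H(0)\ge0$ to get
\[
\iTG a\phi\,\xi\,\omega^2\le13\iTO\xi\bigl(|\nabla\omega|^2+L\omega^2\bigr).
\]
The upper bound in \eqref{aa} gives $a\le C\xi^{2\alpha}$. Therefore $(a\phi)^p\le a^{p-1}a\phi\le C\xi a\phi$, and \eqref{weight} follows by H\"older's inequality in time.

For \eqref{flux}, integrate the identity $\frac d{dt}\iO w\phi=\iG bz\phi-L\iO w(1-\phi)$.
\end{proof}

Because $p>1$, inequality \eqref{weight} will make $Y$ small for large $L$. This leads to the following estimate.

\begin{proposition}\label{prop:rel}
There are admissible $C_*$, $L$ and $c$ such that, if the window begins at a time $s\ge t_*$, then for every bounded $b\ge0$ and every non-negative solution $Z$ of \eqref{L} on the shifted window,
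\begin{equation}\label{rel}
c\,\|Z(0)\|_1\le\iTG k_vz\phi+\int_0^{T+1}\!\!\iO w .
\end{equation}
\end{proposition}

We prove it for $\delta>0$ in Section 3.1 and for $\delta=0$ in Section 3.2. First we deduce the minorisation estimate.

\begin{proof}[Proof of Theorem \ref{thm:key}]
\emph{Step 1: a lower bound for $u_1$.} Apply Proposition \ref{prop:rel} to the pair $U_1,U_1$, with $Z=U_1$, $a=k_uu_1^{\alpha-1}$ and $b=k_vv_1^{\beta-1}$. Let $X=\int_0^{T+1}\!\iO u_1$. By H\"older's inequality and \eqref{flux},
\[
cM\le C\Bigl(\iTG k_vv_1^\beta\phi\Bigr)^{1/\beta}+X\le C(LX)^{1/\beta}+X .
\]
So $X\ge c$ on every window beginning after $t_*$. By Lemma \ref{lem:layer}, in the original time variable, $u_1(t)\ge c_1$ in $\Omega_0$ for $t\ge t_*+T+2$, with an admissible $c_1\in(0,1]$.

Starting at such a time from $c_1\mathbf 1_{\Omega_0}$, let $\underline u$ solve the heat equation with $\partial_\nu\underline u+k_{\max}\underline u=0$. Since $0\le\underline u\le1$,
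\[
\partial_\nu(\underline u-u_1)\le-k_{\max}(\underline u^\alpha-u_1^\alpha).
\]
Testing with $(\underline u-u_1)_+$ gives $u_1\ge\underline u$. After one unit of time $\underline u$ is positive on $\overline\Omega$, by the strong maximum principle and Hopf's lemma. Thus $u_1(t)\ge c_2$ on $\overline\Omega$ for $t\ge t_*+T+3$, with an admissible $c_2\in(0,1]$.

\smallskip
\emph{Step 2: a lower bound for $v_1$.} Starting from zero at any time after $t_*+T+3$, let $\underline v$ solve
\[
\underline v_t-\delta\Delta_\Gamma\underline v+k_{\max}\underline v=c_2^\alpha k_u .
\]
Then $0\le\underline v\le1$, so $\underline v^\beta\le\underline v$. Since $\partial_tv_1-\delta\Delta_\Gamma v_1+k_{\max}v_1^\beta\ge c_2^\alpha k_u$, comparison gives $v_1\ge\underline v$. After time $T=2\tau$ we have $\underline v\ge c$. This is immediate under \eqref{H1}. Under \eqref{H2} it follows from Duhamel's formula and the positive lower bound for the kernel of $e^{\delta t\Delta_\Gamma}$ on each $\Gamma_j$, $t\in[\tau,2\tau]$. Hence
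\begin{equation}\label{low}
u_1(t)\ge c,\qquad v_1(t)\ge c\qquad\text{for }t\ge t_*+2T+3 .
\end{equation}

\emph{Step 3.} Let $a,b$ be given by \eqref{ab}, and let $s\ge t_*+2T+3$. By \eqref{low}, $b\ge k_vv_1^{\beta-1}\ge ck_v$ on $[s,s+T+2]$. Now \eqref{rel} and \eqref{flux} give $\int_s^{s+T+1}\!\iO w\ge c\|Z(s)\|_1$. Lemma \ref{lem:layer} completes the proof.
\end{proof}

\subsection{The non-degenerate case: $\delta_v>0$}
\begin{proof}[Proof of Proposition \ref{prop:rel} for $\delta>0$]
Let $L\ge r_0^{-2}$ and take $\omega=(1-\sqrt L\,d)_+$ in \eqref{weight}. Applying \eqref{layer} to $u_1$ and $u_2$, we find
\[
\iG J^p\le CL\int_0^T\!\!\int_{\{d<L^{-1/2}\}}(1+u_1+u_2)\le CL^{1/2}.
\]
By \eqref{Y} and \eqref{gauss2},
\[
\iG Y\le\frac CL+CL^{-1/2}\iG J\le CL^{-\frac{p-1}{2p}} .
\]
We can therefore fix an admissible $L$ such that, for every component $\Gamma_j$,
\begin{equation}\label{source}
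\int_\tau^{2\tau}\!\!\int_{\Gamma_j}k_v\phi\ge k_{\min}\tau|\Gamma_j|-k_{\max}\iG Y\ge\tfrac12k_{\min}\tau|\Gamma_j| .
\end{equation}

Next we use a dual problem of the type employed for global existence in \cite{MT}:
\[
-\psi_t-\delta\Delta_\Gamma\psi=k_v\phi,\quad\psi(T)=0;\qquad\quad
-\Psi_t-\Delta\Psi=0,\quad\Psi|_\Gamma=\psi,\quad\Psi(T)=0 .
\]
The source lies between $0$ and $k_{\max}$. Fix $q>N+2$. The parabolic $L^q$-estimates \cite[Chapter IV]{LSU}, used first in charts on $\Gamma$ and then for the Dirichlet problem, bound $\psi$ and $\Psi$ in $W^{2,1}_q$ by an admissible constant. By embedding, $|\nabla\Psi|\le C$.

We have $\psi,\Psi\ge0$. By \eqref{source} and the lower bound for the surface heat kernel, $\psi\ge c$ on $[0,\tau/2]\times\Gamma$. Comparison with the solution having boundary value $c$ and vanishing at $t=\tau/2$ gives $\Psi(0)\ge c'$ on $\overline\Omega$, with $c'>0$ admissible. Integrating \eqref{bal}, we obtain
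\[
c'\|Z(0)\|_1\le\langle Z(0),\Psi(0)\rangle=\iTG k_vz\phi+\iTG w\,\partial_\nu\Psi .
\]
The last term is at most $C\int_0^{T+1}\!\iO w$ by \eqref{layer}. This proves \eqref{rel}.
\end{proof}

\subsection{The degenerate case: $\delta_v=0$}
Here \eqref{H1} holds. Without surface diffusion we need $Y$ to be small at every point. This will follow from a pointwise bound on time integrals of $u$.

Let
\[
\mathcal N(x,y)=C_\Omega+\int_0^\infty\bigl(G_t(x,y)-|\Omega|^{-1}\bigr)\,dt
\]
be the Neumann function, with $C_\Omega$ chosen so that $\mathcal N\ge1$. The integrand decays exponentially for $t\ge1$. By \eqref{gauss} and \eqref{gauss2}, $\mathcal N(x,\cdot)$ is bounded in $L^1(\Omega)$ and in $L^{1+1/N}(\Gamma)$, uniformly in $x$. For a solution $U$ of mass $M$ we define the potential
\[
W(t,x)=\langle U(t),\mathcal N(x,\cdot)\rangle\ge M .
\]
Put $\mu=M/|\Omega|$. By \eqref{bal} with $\delta=0$, we have in the weak sense
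\begin{equation}\label{W}
\Delta W=\mu-u,\qquad\partial_\nu W=v,\qquad W_t=\frac1{|\Omega|}\iO u-u\le\mu-u .
\end{equation}
Integrating a mass balance in time in this way is a familiar device for reaction-diffusion systems \cite{Pi}. By itself it allows $W$ to grow linearly. The reaction prevents this growth.

\begin{lemma}\label{lem:pot}
There is an admissible $B_*$ such that, as long as the solution exists,
\[
\|W(t)\|_\infty\le2\max\{B_*,\|W(0)\|_\infty\}\ \text{ for }t\ge0,\qquad
\|W(t)\|_\infty\le2B_*\ \text{ for }t\ge\frac{\|W(0)\|_\infty}{4\mu}.
\]
\end{lemma}
\begin{proof}
Let $B\ge\max\{1,\|W(0)\|_\infty\}$ and $\ell=B/(8\mu)$, and suppose that the solution exists on $[0,\ell]$. We claim that
\begin{equation}\label{half}
\|W(\ell)\|_\infty\le B/2\qquad\text{if }B\ge B_* .
\end{equation}
By \eqref{W}, for $0\le t\le\ell$,
\begin{equation}\label{Wb}
W(t)\le B+\mu t\le2B,\qquad W(\ell)\le W(t)+B/8,\qquad\int_0^\ell u\,dt\le2B .
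\end{equation}
Let $f\in C_c^\infty(\Omega)$ be any probability density, and put $g=\iO\mathcal N(x,\cdot)f(x)\,dx$ and $\theta=1/(2\alpha N)$. Then $g\in C^2(\overline\Omega)$ and
\[
g\ge1,\qquad\Delta g=|\Omega|^{-1}-f,\qquad\partial_\nu g=0,\qquad\langle U,g\rangle=\iO fW,\qquad\iO g+\iG g^{1+\alpha\theta}\le C .
\]
For $K\ge1$ let $h=Kg^\theta$. We estimate $\int_0^\ell\!\iG gv$ separately on $\{u\ge h\}$ and on $\{u<h\}$. The constants below do not depend on $f$, $B$ or $K$.

\smallskip
\emph{Step 1: the set $\{u\ge h\}$.} The function $P=W+\mu(\ell-t)+B$ satisfies
\[
B\le P\le3B,\qquad P_t\le-u,\qquad\Delta P\le\mu,\qquad\partial_\nu P\ge0 .
\]
Let $\Psi=P^\theta g^{1-\theta}$. This is a concave, increasing function of $(P,g)$, with
\[
cB^{\theta-1}g^{1-\theta}\le\Psi_P\le g,\qquad0\le\Psi_g\le(3B)^\theta .
\]
Concavity and $u\ge0$ give
\[
-\iO\nabla u\cdot\nabla\Psi\le-\iO\nabla(u\Psi_P)\cdot\nabla P-\iO\nabla(u\Psi_g)\cdot\nabla g\le\iO u\Bigl(\mu\Psi_P+\frac{\Psi_g}{|\Omega|}\Bigr)\le CB^\theta\iO ug .
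\]
Moreover, $\Psi_t\le-u\Psi_P$ in $\Omega$ and on $\Gamma$, and $\langle U(0),\Psi(0)\rangle\le(3B)^\theta\langle U(0),g\rangle\le CB^{1+\theta}$. Integrating \eqref{bal} and using \eqref{Wb}, we get $\int_0^\ell\!\iG uv\Psi_P\le CB^{1+\theta}$. Consequently,
\begin{equation}\label{large}
\int_0^\ell\!\!\iG gv\,\mathbf 1_{\{u\ge h\}}\le\frac1K\int_0^\ell\!\!\iG g^{1-\theta}uv\le\frac{CB^2}K .
\end{equation}

\emph{Step 2: the set $\{u<h\}$.} The function $F=h(1-e^{-u/h})$ is concave in $(u,h)$, and
\[
0\le F\le u,\qquad F_u=e^{-u/h},\qquad0\le F_h\le1 .
\]
Also $\Delta h\le K/|\Omega|$ and $\partial_\nu h=0$. By concavity,
\[
\iO\nabla u\cdot\nabla(gF_u)\le\iO\nabla g\cdot\nabla F-\iO\nabla h\cdot\nabla(gF_h)\le\iO fu+CK .
\]
Testing the equation for $u$ with $gF_u$ therefore gives
\[
\iG ge^{-u/h}\bigl(k_vv^\beta-k_uu^\alpha\bigr)\le\frac d{dt}\iO gF+\iO fu+CK .
\]
We have $\iG ge^{-u/h}u^\alpha\le C\iG gh^\alpha\le CK^\alpha$, and $0\le\iO gF\le\langle U,g\rangle\le2B$. We integrate over $(0,\ell)$ and use \eqref{Wb}, $k_v\ge k_{\min}$ and $v\le1+v^\beta$. The result is
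\begin{equation}\label{small}
\int_0^\ell\!\!\iG gv\,\mathbf 1_{\{u<h\}}\le CK^\alpha B .
\end{equation}

\emph{Step 3.} By \eqref{Wb}, $\int_0^\ell\!\iO gu\le CB$. Together with \eqref{large} and \eqref{small}, this gives an admissible $C_1\ge1$ such that
\[
\iO fW(\ell)\le\frac B8+\frac1\ell\int_0^\ell\langle U,g\rangle\le\frac B8+\frac{C_1B}K+C_1K^\alpha .
\]
Choose $K=8C_1$ and $B_*=4C_1K^\alpha$. Since $f$ is arbitrary, \eqref{half} follows.

Now let $B_n=\max\{B_*,2^{-n}\|W(0)\|_\infty\}$, $t_0=0$ and $t_{n+1}=t_n+B_n/(8\mu)$. By induction, $\|W(t_n)\|_\infty\le B_n$, and $W\le2B_n$ on $[t_n,t_{n+1}]$, within the interval of existence. The first $n$ with $B_n=B_*$ has $t_n\le\|W(0)\|_\infty/(4\mu)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rel} for $\delta=0$]
Since $\|W(0)\|_\infty\le C\|U(0)\|_\infty$, we can choose $C_*$ so that the potentials of $U_1$ and $U_2$ are at most $2B_*$ from time $t_*$ on. On the shifted window, \eqref{W} gives $\int_0^Tu_i\,dt\le2B_*+\mu T$. Hence $\int_0^T\xi\,dt\le C$ in $\Omega$, and \eqref{weight} becomes
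\[
\iG J^p\omega^2\le C\iO\bigl(|\nabla\omega|^2+L\omega^2\bigr).
\]
Take $\omega(y)^2=t^{-N/2}e^{-c|x-y|^2/t}$, with $c$ as in \eqref{gauss}. Then $\iO\omega^2\le C$, $\iO|\nabla\omega|^2\le C/t$ and $\iG\omega^2\le Ct^{-1/2}$. H\"older's inequality and \eqref{Y} yield
\[
Y(x)\le\frac1L+C\int_0^\infty e^{-(L-1)t}\Bigl(L+\frac1t\Bigr)^{1/p}t^{-\frac{p-1}{2p}}\,dt\le CL^{-\frac{p-1}{2p}} .
\]
The integral converges at $t=0$ because $p>1$. Fix an admissible $L$ for which $Y\le T/2$.

Let $\Psi(t)=\int_t^T\phi$. Then $\Psi(0)=T-Y\ge T/2$, $\Psi(T)=0$ and $\Psi_t=-\phi$. Integrating \eqref{phi} over $(t,T)$ shows that
\[
\iO\nabla\Psi(t)\cdot\nabla\zeta\le LT\iO\zeta\qquad\text{for all }0\le\zeta\in H^1(\Omega).
\]
Therefore \eqref{bal} gives
\[
\frac T2\|Z(0)\|_1\le\int_0^T\langle Z,\phi\rangle+\iTO\nabla w\cdot\nabla\Psi\le\iTG z\phi+(1+LT)\iTO w .
\]
Since $k_v\ge k_{\min}$, this proves \eqref{rel}. The proofs of Theorems \ref{thm:key} and \ref{thm:main} are now complete.
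\end{proof}

\section{Appendix}
We prove the two statements of Section 2. Constants may now depend on further quantities, as indicated.

\begin{proof}[Proof of Theorem \ref{thm:ex}(i) and (ii)]
By comparison, it suffices to consider the constant data $(A,A)$. We shift the initial time to $0$. Constants may depend on $A$, on an integer $n\ge N+1$, and on the bounds and Lipschitz constant of $\pi$. In case (i) these are taken on a fixed finite time interval.

It is enough to bound $v(t)$ in $L^{\beta n+1}(\Gamma)$. Indeed, $\partial_\nu u\le k_{\max}v^\beta$, so Duhamel's formula on $[(t-1)_+,t]$, the mass bound and \eqref{gauss2} then bound $u$. Since $R\le0$ where $v\ge\pi u^{\alpha/\beta}$, the maximum principle then bounds $v$.

Put $y=v/\pi$, so that $R=k_u(u^\alpha-y^\beta)$. We use a weighted version of the functionals employed for constant rates in \cite{HTT}:
\[
E=\frac1{\alpha n+1}\iO u^{\alpha n+1}+\frac1{\beta n+1}\iG\pi^{-\beta n}v^{\beta n+1}.
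\]
Write $\tilde u=u^{(\alpha n+1)/2}$ and $\tilde v=v^{(\beta n+1)/2}$. Testing with $u^{\alpha n}$ and $y^{\beta n}$, and applying Young's inequality to the term containing $\nabla_\Gamma\pi$, gives
\begin{equation}\label{E}
E'+c\iO|\nabla\tilde u|^2+c\delta\iG|\nabla_\Gamma\tilde v|^2+\iG k_u(u^\alpha-y^\beta)(u^{\alpha n}-y^{\beta n})\le C\iG\tilde v^2 .
\end{equation}
All the integrals on the left are non-negative. Thus $E'\le CE$, which proves (i).

For (ii), the Gagliardo-Nirenberg inequality and the mass bound give, for every $\varepsilon>0$,
\begin{equation}\label{GN}
\iO\tilde u^2\le\varepsilon\iO|\nabla\tilde u|^2+C_\varepsilon .
\end{equation}
If $\delta>0$, the same holds for $\tilde v$ on $\Gamma$. Then \eqref{E} gives $E'+E\le C$, and we are done.

Let $\delta=0$. We first show that
\begin{equation}\label{E2}
E'+c\iO|\nabla\tilde u|^2+c\iG\tilde v^2\le C+C\iG vu^{\alpha n}.
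\end{equation}
Suppose $\beta>1$. Where $y^\beta\ge2u^\alpha$, the reaction integrand in \eqref{E} is at least $cv^{\beta n+\beta}$. This absorbs any multiple of $\tilde v^2$, up to an additive constant. Elsewhere $\tilde v^2\le Cvu^{\alpha n}$. So \eqref{E2} holds.

If $\beta=1$, we replace $\pi$ by $1$ in the definition of $E$. Then
\[
E'+c\iO|\nabla\tilde u|^2\le-\iG R\,(u^{\alpha n}-v^n).
\]
Where $v\ge2(k_{\max}/k_{\min})u^\alpha$, we have $R(u^{\alpha n}-v^n)\ge c\tilde v^2$. Elsewhere both $\tilde v^2$ and $-R(u^{\alpha n}-v^n)\le k_vvu^{\alpha n}+k_uu^\alpha v^n$ are at most $Cvu^{\alpha n}$. So \eqref{E2} holds again.

By Lemma \ref{lem:pot}, $M\le W\le C$ for all times. Testing the elliptic equation in \eqref{W} with $\zeta^2/W$, where $\zeta\in H^1(\Omega)$ is bounded, gives
\[
\iG\frac{v\zeta^2}W\le\iO|\nabla\zeta|^2+\mu\iO\frac{\zeta^2}W,\qquad\text{hence}\qquad\iG v\zeta^2\le C\|\zeta\|_{H^1(\Omega)}^2 .
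\]
Since $u^{\alpha n}\le\varepsilon\tilde u^2+C_\varepsilon$, it follows that $\iG vu^{\alpha n}\le C\varepsilon\|\tilde u\|_{H^1(\Omega)}^2+C_\varepsilon M$. With \eqref{E2} and \eqref{GN} we obtain $E'+cE\le C$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(iii)]
If $\delta=0$, compare with the stationary solutions $(A,\pi(x)A^{\alpha/\beta})$ for large $A$.

Let $\delta>0$, and assume first that the rates are smooth. By (ii), Theorem \ref{thm:main}(b) and \eqref{low}, there is a positive stationary solution $(u,v)$ of each mass $M>0$. It is smooth by elliptic regularity. We shall show that
\begin{equation}\label{stat}
m_-(M)\le u,v\le m_+(M),\qquad m_-(M)\to\infty\ \text{ as }M\to\infty,
\end{equation}
where $m_\pm$ depend on the rates only through $k_{\min}$ and $k_{\max}$. The constants below have the same property and do not depend on $M$.

Let $I=\iG u$. Since $u$ is harmonic, \eqref{dir} with $-\Delta\zeta=1$ shows that $cI\le\iO u\le CI$. Let $\Lambda$ be the Dirichlet-to-Neumann operator, and let $\Pi$ be the orthogonal projection onto locally constant functions on $\Gamma$. Then $\delta\Delta_\Gamma v=\Lambda u$, so
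\[
v=\Pi v-\delta^{-1}\mathcal Ku,\qquad\mathcal K=(-\Delta_\Gamma)^{-1}(1-\Pi)\Lambda .
\]
The operator $\Lambda$ is a classical pseudodifferential operator which differs from $(-\Delta_\Gamma)^{1/2}$ by an operator of order zero \cite[Chapter 7, Section 11]{Ta}. So $\mathcal K$ has order $-1$ and the same principal symbol as $(1-\Delta_\Gamma)^{-1/2}$. Its kernel is smooth off the diagonal. Near the diagonal it is asymptotic to a positive multiple of $|x-y|^{2-N}$, or of $-\log|x-y|$ if $N=2$. The kernel is therefore integrable and bounded below. It follows that
\begin{equation}\label{vstat}
v\le\Pi v+CI\le CM,\qquad\|v-\Pi v\|_{L^1(\Gamma)}\le CI .
\end{equation}
At a boundary maximum of $u$ we have $R\le0$. Hence $\max u^\alpha\le C\max v^\beta$, which gives the upper bound in \eqref{stat}.

For the lower bound, test the equation for $u$ with $(2K-u)_+$, where $K>0$. This gives $\iG R\,(2K-u)_+\ge0$, and so
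\[
\iG v^\beta\mathbf 1_{\{u\le K\}}\le CK^\alpha .
\]
Let $K$ be a large fixed multiple of $I$. By \eqref{vstat} and Chebyshev's inequality, $u\le K$ and $v\ge\Pi v-K$ on at least half of each $\Gamma_j$. Thus $\Pi v\le C(I+I^{\alpha/\beta})$, and $M\le C(I+I^{\alpha/\beta})$. In particular, $I\to\infty$ as $M\to\infty$.

At a boundary minimum of $u$, Hopf's lemma and the positivity of the Poisson kernel give
\[
c\,(I-|\Gamma|\min u)\le-\partial_\nu u\le k_{\max}(\min u)^\alpha .
\]
Hence $\min u\to\infty$. At a minimum of $v$ we have $R\le0$, so $\min v^\beta\ge c\min u^\alpha$. This proves \eqref{stat}.

For measurable rates, choose smooth rates with the same bounds which converge to them in $L^1(\Gamma)$. Given $A$, choose $M$ with $m_-(M)\ge A$. By comparison, solutions for the smooth rates with data at most $A$ stay below $m_+(M)$. By \eqref{stab}, they converge in $L^1$ to the solution for the original rates with the same data, on its interval of existence. That solution is therefore bounded by $m_+(M)$, and it is global.
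\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blow}]
Following the strategy of Pierre and Schmitt \cite{PS}, we first construct a self-similar solution of the linear mass balance and then read off the rates. We work on the time interval $[-1,0)$. Write $x=(x',x_N)$ and $\varrho=(|x|^2-t)^{1/2}$. Let $\Omega\subset\{x_N>0\}$ be a smooth bounded domain which coincides with the half-space in $\{|x|<2\}$.

\smallskip
\emph{Step 1: the volume concentration.} For $\sigma\in[1,3/2]$ and $\eta\in[0,1]$, let $u$ be the caloric Poisson integral in $(-\infty,0]\times\{x_N>0\}$ of the boundary data
\[
(|x'|^2-\eta t)\,\varrho^{-2-\sigma}.
\]
These data are locally integrable, smooth away from the origin and bounded at infinity. So $u$ is smooth up to the boundary and up to $t=0$, except at the origin. On the compact set $\{\varrho=1,\ t\le0,\ x_N\ge0\}$, the function $u$ and its derivatives depend continuously on $(\sigma,\eta)$. Moreover, $u$ is homogeneous of degree $-\sigma$ under parabolic scaling. Therefore $j=\partial_{x_N}u|_{x_N=0}$ satisfies, uniformly in $\sigma$ and $\eta$,
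\[
|j|\le C\varrho^{-\sigma-1},\qquad|\nabla j|\le C\varrho^{-\sigma-2}.
\]
For $\eta=0$ we have $u(-1,0)=0$, and Hopf's lemma gives $j(-1,0)>0$. We can thus fix $\eta>0$ and $j_0>0$ such that $j(-1,0)\ge2j_0$ for all $\sigma$ close to $1$. Since $\eta>0$, the function $u$ is positive on $\{\varrho=1\}$, and so it is comparable to $\varrho^{-\sigma}$.

\smallskip
\emph{Step 2: the surface concentration.} For $\sigma>1$ let
\[
V(t)=\int_{-\infty}^te^{\delta(t-r)\Delta_{x'}}j(r)\,dr\qquad\text{on }\R^{N-1}.
\]
Then $V_t-\delta\Delta_{x'}V=j$, and $V$ is homogeneous of degree $1-\sigma$. We estimate $V$ at a point $(t,x')$ with $\varrho=1$.

The contribution of $-2<r<t$ is bounded uniformly in $\sigma$ and $\delta$. Indeed, $j$ is bounded on $\{\varrho\ge1/2\}$. On $\{\varrho<1/2\}$ it is integrable, because $\sigma+1\le5/2<N+1$. Points $(r,y')$ of the latter set with $r<t$ satisfy $|x'-y'|>1/3$, so the heat kernel is bounded there. If $\delta=0$, that set does not contribute.

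For $r\le-2$, homogeneity gives
\[
j(r,y')\ge|r|^{-(\sigma+1)/2}\bigl(2j_0-C|y'|\,|r|^{-1/2}\bigr).
\]
So the integrand is at least $|r|^{-(\sigma+1)/2}\bigl(2j_0-C\sqrt\delta-C|r|^{-1/2}\bigr)$. Choose $\delta_0$ with $C\sqrt{\delta_0}\le j_0$. For $\delta\le\delta_0$ we obtain
\[
V\ge\frac c{\sigma-1}-C\qquad\text{on }\{\varrho=1\}.
\]
We now take $\sigma=\beta/(\beta-\alpha)$. If $m_0$ is large, then $\sigma$ is so close to $1$ that the right-hand side is at least $1$. For this fixed $\sigma$, the same splitting bounds $V$ and $|\nabla V|$ from above on $\{\varrho=1\}$. Thus $V$ is comparable to $\varrho^{1-\sigma}$, and $|\nabla V|\le C\varrho^{-\sigma}$.

Put $R=-\partial_\nu u$ on $\Gamma$, so that $R=j$ on the flat part. Let $\chi\ge0$ be a smooth cut-off function supported in $\{|x|<2\}$ and equal to $1$ on $\{|x|\le1\}$. The function $R-(\partial_t-\delta\Delta_\Gamma)(\chi V)$ is bounded on $(-1,0)\times\Gamma$. Let $V_0$ solve the surface heat equation with this source and with a constant initial value so large that $1\le V_0\le C$. Then $v=\chi V+V_0$ solves $v_t-\delta\Delta_\Gamma v=R$, and $v$ is comparable to $\varrho^{1-\sigma}$ on $[-1,0)\times\Gamma$.

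\smallskip
\emph{Step 3: the rates.} Our choice of $\sigma$ gives $\alpha\sigma=\beta(\sigma-1)$, so $u^\alpha$ and $v^\beta$ are comparable on $[-1,0)\times\Gamma$. Since $\alpha\ge2$, we have $\alpha\sigma\ge\sigma+1$, and therefore $|R|\le C\varrho^{-\sigma-1}\le C_2v^\beta$. The rates
\[
k_v=2C_2,\qquad k_u=\frac{R+2C_2v^\beta}{u^\alpha},
\]
extended by positive constants to other times, satisfy \eqref{H1}. With these rates, $(u,v)$ solves \eqref{S} on $[-1,0)$, and both components are unbounded as $t\uparrow0$.
\end{proof}

\end{document}
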